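# The faithful dimension of nilpotent groups over ramified rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardestani, Mallahi-Karai and Salmasian computed the least dimension of a faithful representation of the Heisenberg group over $\mathcal O/\mathfrak p^d$. With Rumiantsau, they later conjectured a formula of the same shape for every nilpotent Lie ring. We disprove this conjecture and determine exactly the lengths and ramification indices for which it holds. We then prove a corrected formula, valid for every nilpotent Lie ring and arbitrary ramification in large residue characteristic. For Heisenberg, unitriangular and pattern groups, we give a formula over every finite ring of prime power order, with no restriction on the prime.

## 1. Introduction

For a finite group $G$, let $m(G)$ be the least dimension of a faithful complex representation. For a $p$-group this equals the essential dimension over $\mathbb C$ [KM].

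Throughout, $F$ is a non-Archimedean local field with valuation $v$, ring of integers $\mathcal O$, uniformizer $\pi$ and residue field $\mathbb F_q$, where $q=p^f$. We put
$$R=\mathcal O/\pi^d\mathcal O,\qquad e=\min\{v(p),d\}.$$
The parameters $(p,f,e,d)$ do not in general determine $R$.

Let $\mathfrak g$ be a nilpotent Lie ring that is finitely generated as an abelian group. For $p$ larger than its class, $G_R=\exp(\mathfrak g\otimes R)$ denotes the $p$-group given by the Lazard correspondence.

### 1.1. Previous results

The main theorem of Bardestani, Mallahi-Karai and Salmasian [BMS1] is
$$m(\mathrm{Heis}_{2k+1}(R))=f\sum_{n=d-e+1}^{d}q^{kn}.\tag{1}$$
For odd $p$ they obtained the same value for every group between $\mathrm{Heis}_{2k+1}(R)$ and the unitriangular group $U_{k+2}(R)$. Over finite fields, Knight [Kn] treated unitriangular groups for all $p$.

General Lie rings were studied in [BMS2], and then by Bardestani, Mallahi-Karai, Rumiantsau and Salmasian [BMRS]. Theorem 1.1 of [BMRS] says that $m(G_{\mathbb F_q})=f\,g(q)$ for large $p$. Here $g$ is chosen from a finite list of polynomials by arithmetic conditions on $(p,f)$. The authors proposed the following generalization of (1).

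**Conjecture** [BMRS, Conjecture 1.2]. For all sufficiently large $p$ and all $R$, with the same polynomials $g$,
$$m(G_R)=f\sum_{n=d-e+1}^{d}g(q^n).\tag{2}$$

To my knowledge, the best results towards it are the following, all from [BMRS].

* For large $p$ one has $fg(q^d)\le m(G_R)\le f\sum_{n=d-e+1}^d g(q^n)$. Hence (2) holds when $e=1$ (Theorem 1.3).
* Formula (2) holds for pattern groups when $p$ exceeds an explicit bound (Theorem 1.5).
* Formula (2) holds for free metabelian nilpotent Lie rings when $p$ is large (Theorem 1.6).

### 1.2. New results

An integer-valued function on a subset of $\mathbb Z^k$ is *Presburger* if its graph is definable in $(\mathbb Z,+,<)$. Equivalently, its domain splits into finitely many pieces, defined by linear inequalities and congruences, on each of which it is affine with rational coefficients.

Our first theorem extends (1) to all nilpotent Lie rings.

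**Theorem A.** *Let $r$ be the dimension of the centre of $\mathfrak g\otimes\mathbb Q$. There are a constant $M$, a finite Galois extension $K/\mathbb Q$ and, for each conjugacy class $\mathcal C$ of $\mathrm{Gal}(K/\mathbb Q)$, Presburger functions*
$$\tau_1\le\dots\le\tau_r:\{(n,d):1\le n\le d\}\to\mathbb Z_{\ge0}$$
*with the following properties.*

*(a) Whenever $p>M$ and $\mathrm{Frob}_p^{\,f}\in\mathcal C$,*
$$m(G_R)=f\sum_{n=d-e+1}^{d}\ \sum_{i=1}^r q^{\tau_i(n,d)}.\tag{3}$$
*In particular, for $p>M$ the number $m(G_R)$ depends only on $\mathfrak g$ and $(p,f,e,d)$.*

*(b) Put $a_i=\tau_i(1,1)$. Then*
$$\tau_i(1,d)=a_i,\qquad \tau_i(d,d)=a_id,\qquad \tau_i(n,d)\le a_in.$$
*If $a_i\ge1$, then also $\tau_i(n,d)\ge a_i+n-1$.*

*(c) The series $\displaystyle\sum_{1\le e\le d}\ \sum_{n=d-e+1}^d\ \sum_{i=1}^r T^{\tau_i(n,d)}X^dY^e$ is a rational function of $T,X,Y$.*

Taking $d=1$ shows that $g(T)=\sum_iT^{a_i}$ for large $p$. The conjecture therefore asserts that $\tau_i(n,d)=a_in$ always. Our second theorem shows that this fails already in class two.

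For $N\ge3$, let $\mathfrak h_N$ be the Lie ring with basis $x_0,x_1,y_0,\dots,y_{N-1},z_0,\dots,z_{N-1}$ and brackets
$$[x_a,y_j]=z_{a+j},\qquad\text{where } z_N=0.$$
All other pairs of basis elements commute.

**Theorem B.** *Let $p$ be odd and $q>N$. Then*
$$m(\exp(\mathfrak h_N\otimes R))=f\sum_{n=d-e+1}^d\ \sum_{j=0}^{N-1}q^{\sigma_j(n,d)},$$
*where*
$$\sigma_j(n,d)=\min_{s\in\mathbb Z_{\ge0},\ n+js\le d}\ \max\{n+js,\ 2n-(N-2j)s\}.$$
*In particular, for the Lie ring $\mathfrak h_3$ of rank $8$,*
$$m(\exp(\mathfrak h_3\otimes R))=f\sum_{n=d-e+1}^d\Big(q^n+q^{\max\{\lceil 3n/2\rceil,\ 3n-d\}}+q^{2n}\Big).\tag{4}$$

**Corollary C.** *Fix $1\le e\le d$. The conjecture, restricted to rings with these values of $e$ and $d$, holds for all $\mathfrak g$ if and only if $e=1$ or $d\le2$. In every other case, no real polynomial $g$ satisfies (2) for $\mathfrak g=\mathfrak h_3$ and infinitely many $q$.*

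Our last theorem extends (1) to all coefficient rings of prime power order. Let $A\neq0$ be a finite unital ring of $p$-power order, not necessarily commutative, and let $A[p]=\{a\in A:pa=0\}$. For real $x\ge1$, let $I(x)$ be the intersection of all right ideals of index at most $x$. Define
$$\nu_s(A)=\min\Big\{x\ge 1:\ \dim_{\mathbb F_p}\frac{A[p]}{A[p]\cap I(x)}\ge s\Big\},\qquad 1\le s\le \dim_{\mathbb F_p} A[p].$$

For a strict partial order $\prec$ on a finite set, the *pattern group* $U_\prec(A)$ consists of the matrices $1+\sum_{i\prec j}a_{ij}E_{ij}$ with $a_{ij}\in A$. A pair $i\prec j$ is *extreme* if $i$ is minimal and $j$ is maximal. Put $\alpha(i,j)=\#\{k:i\prec k\prec j\}$.

**Theorem D.** *For every prime $p$ and every such ring $A$,*
$$m(U_\prec(A))=\sum_{(i,j)\ \mathrm{extreme}}\ \sum_s\nu_s(A)^{\alpha(i,j)}.$$
*Every group $G$ with $\mathrm{Heis}_{2k+1}(A)\le G\le U_{k+2}(A)$ satisfies $m(G)=\sum_s\nu_s(A)^k$.*

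For $A=R$ this recovers (1), and it removes the hypotheses on $p$ from [BMS1, Theorem 1.2] and [BMRS, Theorem 1.5].

### 1.3. Method

As in [BMS2, BMRS], we use the orbit method and commutator matrices. The new step is to study the $\mathcal O$-lattice generated by the central characters of all irreducible representations of bounded degree.

A minimal faithful representation of $G_R$ has $rfe$ irreducible constituents, and this number is unbounded. The lattice, however, needs only $r$ generators, so a single first-order formula defines it. Quantifier elimination then gives uniformity, as it does for representation growth in [AKOV].

## 2. Successive minima

The following lemma is a form of the minimal basis argument of [KM] and [MR].

Let $G$ be a finite $p$-group and let $C=\{z\in Z(G):z^p=1\}$. The character group $\widehat C$ is an $\mathbb F_p$-vector space. For $x\ge1$, let $V(x)\subseteq\widehat C$ be the span of the characters by which $C$ acts in irreducible representations of $G$ of degree at most $x$.

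**Lemma 2.1.** *Suppose that $c_1,\dots,c_h$ are positive integers with $\dim V(x)=\#\{j:c_j\le x\}$ for all $x\ge1$. Then $m(G)=c_1+\dots+c_h$.*

*Proof.* Assume $c_1\le\dots\le c_h$. Every character of $C$ occurs in some irreducible representation, so $h=\dim\widehat C$. Every nontrivial normal subgroup of $G$ meets $C$ nontrivially. Hence a representation is faithful if and only if the $C$-characters of its irreducible constituents span $\widehat C$.

Since $\dim V(c_j)\ge j$, we can successively choose irreducible representations $\rho_j$ of degree at most $c_j$ with linearly independent $C$-characters. Their sum is faithful.

Conversely, a faithful representation has $h$ constituents with independent $C$-characters. If their degrees are $d_1\le\dots\le d_h$, then $\dim V(d_j)\ge j$, so $d_j\ge c_j$. ∎

## 3. A lattice formula

After discarding finitely many primes, we may replace $\mathfrak g$ by its quotient by the torsion ideal. Its centre $\mathfrak z$ is then a direct summand as an abelian group. Choose a basis $b_1,\dots,b_\ell$ of $\mathfrak g$ whose first $r$ elements form a basis of $\mathfrak z$.

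Call $p$ *good* if it has not been discarded, is odd, exceeds the class of $\mathfrak g$, and $Z(\mathfrak g\otimes R)=\mathfrak z\otimes R$ for all $R$ of residue characteristic $p$. Almost all primes are good. Indeed, the injection $\mathrm{ad}:\mathfrak g/\mathfrak z\to\mathrm{End}_{\mathbb Z}(\mathfrak g)$ stays injective after tensoring with $R$ if $p$ divides none of its elementary divisors. In this section $p$ is good.

We use the orbit method in the following form ([BS, Theorem 2.6]; see also [BMS2, §3]).

> Let $p$ be odd, and let $\mathfrak k$ be a Lie ring of $p$-power order and class less than $p$. The irreducible representations of $\exp\mathfrak k$ correspond to the coadjoint orbits of additive characters $\theta$ of $\mathfrak k$. The representation attached to $\theta$ has degree $[\mathfrak k:\operatorname{rad}\theta]^{1/2}$, where $\operatorname{rad}\theta=\{x:\theta([x,\mathfrak k])=1\}$. The centre $Z(\exp\mathfrak k)=Z(\mathfrak k)$ acts in it through $\theta$.

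### 3.1. Degrees

Write $\delta=-v$, with $\delta(0)=-\infty$. Let $B$ be a matrix over $F$ whose Smith normal form over $\mathcal O$ has nonzero entries $\pi^{-\beta_1},\pi^{-\beta_2},\dots$. Put $\kappa(B)=\sum_j\max\{\beta_j,0\}$.

The integral vectors $x$ with $Bx$ integral form a subgroup of index $q^{\kappa(B)}$ among all integral vectors. The description of elementary divisors by minors gives
$$\kappa(B)=\max\{\delta(\Delta):\Delta\text{ a minor of }B\},\tag{5}$$
where minors of all sizes are allowed, including the empty minor $1$.

Identify $\lambda\in F^\ell$ with a homomorphism $\mathfrak g\to F$. Its restriction $\lambda|_{\mathfrak z}\in F^r$ consists of its first $r$ coordinates. Put
$$B(\lambda)=\big(\lambda([b_i,b_j])\big)_{i,j},\qquad w(\lambda)=\tfrac12\kappa(B(\lambda)).$$
The elementary divisors of an alternating matrix occur in equal pairs, so $w(\lambda)$ is an integer. It depends only on $\lambda$ modulo $\mathcal O^\ell$. The Smith form also gives the following facts, where a bar denotes reduction modulo $\pi$.

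* **(W1)** $w(a\lambda)\le w(\lambda)$ for $a\in\mathcal O$, and $w(\pi\lambda)\le\max\{w(\lambda)-1,0\}$.
* **(W2)** For $\mu\in\mathcal O^\ell$ and $n\ge1$,
$$n\operatorname{rank}B(\bar\mu)\le 2w(\pi^{-n}\mu)\le n\operatorname{rank}B(\mu).$$
The first inequality is an equality when $n=1$.

Fix an additive character $\psi$ of $F$ that is trivial on $\mathcal O$ but not on $\pi^{-1}\mathcal O$. The characters of $\mathfrak g\otimes R=R^\ell$ are
$$\theta_\lambda(x)=\psi(\lambda\cdot x),\qquad\lambda\in\pi^{-d}\mathcal O^\ell/\mathcal O^\ell.$$
A vector $x\in\mathcal O^\ell$ represents an element of $\operatorname{rad}\theta_\lambda$ exactly when $B(\lambda)x$ is integral. So the representation attached to $\theta_\lambda$ has degree $q^{w(\lambda)}$.

### 3.2. The lattices

For integers $t\ge0$ and $d\ge1$, put
$$S(t,d)=\{\lambda|_{\mathfrak z}:\ \lambda\in\pi^{-d}\mathcal O^\ell,\ w(\lambda)\le t\}.$$
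Let $L(t,d)$ be the additive group generated by $S(t,d)$. By (W1), $S(t,d)$ is stable under multiplication by $\mathcal O$. Hence $L(t,d)$ is an $\mathcal O$-lattice, and
$$\mathcal O^r\subseteq L(t,d)\subseteq\pi^{-d}\mathcal O^r.$$
It increases with $t$ and equals $\pi^{-d}\mathcal O^r$ for $t\ge \ell d/2$.

For $1\le n\le d$, let $\Lambda_n(t,d)$ be the image of $\pi^nL(t,d)\cap\mathcal O^r$ in $\mathbb F_q^r$. Define
$$\tau_i^F(n,d)=\min\{t\ge0:\dim_{\mathbb F_q}\Lambda_n(t,d)\ge i\},\qquad 1\le i\le r.$$

**Proposition 3.1.** *For good $p$, formula (3) holds with $\tau_i^F$ in place of $\tau_i$.*

*Proof.* In the notation of Section 2, we have $C=\pi^{d-e}R^r$. Thus
$$\widehat C=\pi^{-d}\mathcal O^r/\pi^{e-d}\mathcal O^r,$$
and $V(q^t)$ is the image of $L(t,d)$ in this quotient.

Choose a basis $u_1,\dots,u_r$ of $\mathcal O^r$ such that $L(t,d)=\bigoplus_i\pi^{-s_i}\mathcal Ou_i$, where $0\le s_i\le d$. Then $\dim\Lambda_n(t,d)=\#\{i:s_i\ge n\}$. Therefore
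$$\begin{aligned}
\dim_{\mathbb F_p}V(q^t)&=f\sum_i\max\{s_i-(d-e),0\}\\
&=f\sum_{n=d-e+1}^d\dim\Lambda_n(t,d)\\
&=f\cdot\#\{(i,n):d-e<n\le d,\ \tau_i^F(n,d)\le t\}.
\end{aligned}$$
All irreducible degrees are powers of $q$, so Lemma 2.1 applies. ∎

## 4. Proof of Theorem A

We need two standard results from model theory.

> **(M1)** Let $\varphi(\mathbf u)$ be a formula in the Denef–Pas language of valued fields whose free variables all lie in the value group. There are finitely many ring sentences $\chi_j$ and Presburger formulas $\vartheta_j(\mathbf u)$ with the following property. In every local field of sufficiently large residue characteristic, $\varphi(\mathbf u)$ holds if and only if, for some $j$, the residue field satisfies $\chi_j$ and $\vartheta_j(\mathbf u)$ holds.

This follows from Pas's elimination of valued field quantifiers [Pas, Theorem 4.1], which holds in henselian fields of residue characteristic zero with an angular component. After elimination, the only valued field terms left are integers, and no symbol links the residue field to the value group. Compactness transfers the resulting equivalence to large residue characteristic.

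> **(M2)** [Ax] In all sufficiently large finite fields, a given ring sentence is equivalent to a fixed Boolean combination of sentences "$h$ has a root", with $h\in\mathbb Z[x]$.

### Part (a)

We claim that the condition $\tau_i^F(n,d)\le t$ is expressed by a formula $\varphi_i(t,n,d)$ that does not depend on $F$. We build it in three steps.

1. By (5), $w(\lambda)\le t$ says that $v(\Delta(\lambda))\ge-2t$ for every minor $\Delta$ of $B$. These minors are finitely many integer polynomials in $\lambda$. So membership in $S(t,d)$ is definable.

2. The lattice $L(t,d)$ has rank $r$. By Nakayama's lemma it is generated over $\mathcal O$ by $r$ elements of $S(t,d)$. Since $S(t,d)$ is stable under $\mathcal O$, the lattice is exactly the set of sums of $r$ elements of $S(t,d)$. So membership in $L(t,d)$ is definable.

3. We have $\dim\Lambda_n(t,d)\ge i$ if and only if there is an $i\times r$ matrix whose rows lie in $L(t,d)$, whose entries have valuation at least $-n$, and which has an $i\times i$ minor of valuation exactly $-in$.

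This proves the claim. Apply (M1) to $\varphi_1,\dots,\varphi_r$, and then (M2) to the resulting sentences. We obtain finitely many nonconstant integer polynomials $h$ such that, for large $p$, the functions $\tau_i^F$ are Presburger and depend only on which of these polynomials have a root in $\mathbb F_q$.

Let $K$ be the splitting field of their product. For large $p$, the prime $p$ is unramified in $K$, and the distinct roots of each $h$ reduce to the distinct roots of $h$ modulo $p$. Hence $h$ has a root in $\mathbb F_{p^f}$ if and only if $\mathrm{Frob}_p^{\,f}$ fixes a root of $h$ in $K$.

So, for $p$ larger than some $M$, the function $\tau_i^F$ depends only on the class $\mathcal C$ of $\mathrm{Frob}_p^{\,f}$. Every class occurs, by Chebotarev's theorem. Call the common function $\tau_i$. Proposition 3.1 now gives (a).

### Part (b)

Let $W_t\subseteq\mathbb F_q^r$ be the span of the vectors $\bar\mu|_{\mathfrak z}$ with $\bar\mu\in\mathbb F_q^\ell$ and $\operatorname{rank}B(\bar\mu)\le2t$. By (W2), $\Lambda_1(t,1)=W_t$. Hence
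$$a_i=\min\{t:\dim W_t\ge i\}.$$
Steps 1 and 2 below are a term-by-term version of [BMRS, Theorem 1.3], and use the same lifting idea.

*Step 1: $\tau_i(n,d)\le a_in$.* In a henselian field of residue characteristic zero, the residue field lifts to a subfield of the valuation ring. In such a field, every $\bar\mu$ therefore has an integral lift $\mu$ with $\operatorname{rank}B(\mu)=\operatorname{rank}B(\bar\mu)$. This is a first-order statement, so by compactness it holds in $F$ after enlarging $M$.

Choose $i$ vectors $\bar\mu$ with $\operatorname{rank}B(\bar\mu)\le 2a_i$ and with independent restrictions to $\mathfrak z$. Lift them in this way. By (W2), each lift satisfies $w(\pi^{-n}\mu)\le a_in$. Hence $\dim\Lambda_n(a_in,d)\ge i$.

*Step 2: $\tau_i(d,d)\ge a_id$.* The space $\Lambda_d(t,d)$ is spanned by the $\bar\mu|_{\mathfrak z}$ with $\mu\in\mathcal O^\ell$ and $w(\pi^{-d}\mu)\le t$. By (W2) it lies in $W_{\lfloor t/d\rfloor}$. The latter has dimension less than $i$ when $t<a_id$.

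*Step 3: $\tau_i(1,d)\ge a_i$.* Since $\tau_i^F$ depends only on $q$, we may take $F=\mathbb F_q((\pi))$. Let $\lambda\in\pi^{-d}\mathcal O^\ell$ satisfy $w(\lambda)\le t$, and write
$$\lambda\equiv\sum_{j=1}^d\pi^{-j}\mu_j\pmod{\mathcal O^\ell},\qquad\mu_j\in\mathbb F_q^\ell.$$
The $\mathbb F_q$-linear map $\mathcal O^\ell\to(F/\mathcal O)^\ell$ given by $B(\lambda)$ has rank $2w(\lambda)$. Restricting it to constant vectors and taking the coefficient of $\pi^{-j}$ gives the map $B(\mu_j)$. Hence $\operatorname{rank}B(\mu_j)\le2t$ for every $j$. It follows that
$$L(t,d)\subseteq\mathcal O^r+\sum_{j=1}^d\pi^{-j}W_t.$$
So $\Lambda_1(t,d)\subseteq W_t$, as required.

*Step 4: the lower bound.* Suppose $a_i\ge1$ and $1\le n<d$, and put $t=\tau_i(n+1,d)$. Since $\Lambda_{n+1}(t,d)\subseteq\Lambda_1(t,d)$, Step 3 gives $t\ge a_i\ge1$. By (W1), $\pi L(t,d)\subseteq L(t-1,d)$. Hence $\Lambda_{n+1}(t,d)\subseteq\Lambda_n(t-1,d)$, and so
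$$\tau_i(n+1,d)\ge\tau_i(n,d)+1.$$
Induction on $n$ gives $\tau_i(n,d)\ge a_i+n-1$.

### Part (c)

For each $i$, the set
$$\{(t,n,d,e):1\le e\le d,\ d-e<n\le d,\ t=\tau_i(n,d)\}\subseteq\mathbb Z_{\ge0}^4$$
is Presburger. By [GS, ES], any such set is a finite disjoint union of sets $u_0+\mathbb Z_{\ge0}u_1+\dots+\mathbb Z_{\ge0}u_k$ with $u_1,\dots,u_k$ linearly independent.

Our set has finitely many points for each $d$, so each of $u_1,\dots,u_k$ has positive $d$-coordinate. The sum of $T^tX^dY^e$ over one piece is therefore a monomial times a product of geometric series. This proves (c). ∎

**Remark 4.1.** By (b), formula (2) holds for all $e$ and $d$ whenever $\deg g\le1$ and $p$ is large. In particular, [BMRS, Theorem 1.6] follows from its finite field case.

## 5. The counterexamples

### Proof of Theorem B

Bracketing with $x_0$ and $y_0$ shows that the centre of $\mathfrak h_N\otimes R$ is spanned by the $z_j$. So every odd prime is good.

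Put $\lambda_j=\lambda(z_j)$, with $\lambda_N=0$, and write $\delta_j=\delta(\lambda_j)$. Apart from zero rows and columns,
$$B(\lambda)=\begin{pmatrix}0&H\\-H^{\mathsf T}&0\end{pmatrix},\qquad
H=\begin{pmatrix}\lambda_0&\lambda_1&\cdots&\lambda_{N-2}&\lambda_{N-1}\\ \lambda_1&\lambda_2&\cdots&\lambda_{N-1}&0\end{pmatrix}.$$
Thus $w(\lambda)=\kappa(H)$. By (5), $S(t,d)$ consists of the vectors $(\lambda_0,\dots,\lambda_{N-1})$ satisfying
$$\delta_a\le\min\{t,d\}\quad(0\le a<N),\qquad
\delta(\lambda_a\lambda_{b+1}-\lambda_{a+1}\lambda_b)\le t\quad(0\le a<b<N).\tag{6}$$

**Claim.** *Let $1\le n\le d$ and $0\le j<N$. Some vector in $S(t,d)$ has $\delta_j\ge n$ if and only if $t\ge\sigma_j(n,d)$.*

*Sufficiency.* Let $s$ attain the minimum defining $\sigma_j(n,d)$. Put
$$\lambda_a=\pi^{-(n+js)+as},\qquad0\le a<N.$$
Then $\delta_j=n$, and $\delta_a\le n+js\le\min\{t,d\}$ for all $a$. The minors in (6) with $b\le N-2$ vanish. For $b=N-1$ the minor is $-\lambda_{a+1}\lambda_{N-1}$, and
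$$\delta(\lambda_{a+1}\lambda_{N-1})\le2(n+js)-Ns=2n-(N-2j)s\le t.$$

*Necessity.* After multiplying the vector by a nonnegative power of $\pi$, we may assume $\delta_j=n$. If $j=0$, then $t\ge n=\sigma_0(n,d)$. If $t\ge2n$, then the choice $s=0$ shows $t\ge\sigma_j(n,d)$. So assume $j\ge1$ and $2n>t$.

For $1\le a<N$, condition (6) gives $\delta(\lambda_{a-1}\lambda_{a+1}-\lambda_a^2)\le t$. By the ultrametric inequality,
$$2\delta_a>t\quad\Longrightarrow\quad\delta_{a-1}+\delta_{a+1}=2\delta_a.\tag{7}$$

Let $k$ be the largest index with $2\delta_k>t$. Then $k\ge j\ge1$. By (7), $\lambda_{k+1}\ne0$. By the maximality of $k$, the number $s=\delta_k-\delta_{k+1}$ is a positive integer.

Now (7) gives $\delta_{k-1}=\delta_k+s$, so that $2\delta_{k-1}>t$ as well. Continuing downwards, we obtain $\delta_a=\delta_0-as$ for $0\le a\le k$. In particular,
$$n+js=\delta_0\le\min\{t,d\}.\tag{8}$$

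The element $u=\lambda_1/\lambda_0$ has valuation $s$. The minors in (6) with $a=0$ give
$$\delta(\lambda_{b+1}-u\lambda_b)\le t-\delta_0\qquad(0\le b<N),$$
where the case $b=0$ is trivial. Since $\lambda_N=0$, we have the telescoping identity
$$-u^N\lambda_0=\sum_{b=0}^{N-1}u^{N-1-b}(\lambda_{b+1}-u\lambda_b).$$
As $u\in\mathcal O$, this yields $\delta_0-Ns\le t-\delta_0$. Equivalently, $2n-(N-2j)s\le t$. Together with (8), this gives $t\ge\sigma_j(n,d)$ and proves the claim.

It remains to determine $L(t,d)$. Choose $c\in\mathcal O^\times$ whose reduction generates $\mathbb F_q^\times$. The operator $(\lambda_a)_a\mapsto(c^a\lambda_a)_a$ preserves (6), and hence preserves $L(t,d)$.

Since $q>N$, its eigenvalues $1,c,\dots,c^{N-1}$ are distinct modulo $\pi$. By Lagrange interpolation, each coordinate projection is a polynomial in this operator with coefficients in $\mathcal O$. So $L(t,d)$ is the direct sum of its coordinate projections. The claim now gives
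$$\dim\Lambda_n(t,d)=\#\{j:\sigma_j(n,d)\le t\}.$$
The $\sigma_j$ are nondecreasing in $j$, so $\tau^F_{j+1}=\sigma_j$. Proposition 3.1 gives the first formula of the theorem.

To evaluate $\sigma_1$, note that for a given $t\ge n$ the best choice of $s$ is the largest permitted one, $s=\min\{t,d\}-n$. Thus $t\ge\sigma_1(n,d)$ exactly when $Nn-(N-2)\min\{t,d\}\le t$. This gives
$$\sigma_1(n,d)=\max\Big\{\Big\lceil\frac{Nn}{N-1}\Big\rceil,\ Nn-(N-2)d\Big\}.\tag{9}$$
Finally, $\sigma_0=n$, and for $N=3$ we have $\sigma_2=2n$. This proves (4). ∎

### Proof of Corollary C

If $e=1$ or $d\le2$, then only $n=1$ and $n=d$ can occur in (3). For these values, Theorem A(b) gives $\tau_i(n,d)=a_in$. So (2) holds.

Now let $e\ge2$ and $d\ge3$. Suppose that a real polynomial $g$ satisfies (2) for $\mathfrak h_3$ and infinitely many $q$. Put $P(T)=g(T)-T-2T^2$. Comparing with (4), we get the polynomial identity
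$$\sum_{n=d-e+1}^dP(T^n)=\sum_{n=d-e+1}^d\Big(T^{\max\{\lceil3n/2\rceil,\,3n-d\}}-T^{2n}\Big).$$

On the right, the term $n=d$ vanishes. The term $n=d-1$ is present because $e\ge2$, and it equals $T^{2d-3}-T^{2d-2}$ because $d\ge3$. All other terms have degree at most $2d-4$. So the right side has degree exactly $2d-2$.

Hence $P$ is nonconstant, and the left side has degree $d\cdot\deg P$. This forces $d\mid 2d-2$, which is impossible for $d\ge3$. ∎

**Example 5.1.** Let $R=\mathbb F_p[\pi]/(\pi^3)$ with $p\ge5$. Then
$$m(\exp(\mathfrak h_3\otimes R))=2p^6+p^4+2p^3+3p^2+p.$$
The conjecture, with $g=T+2T^2$, predicts $2p^6+2p^4+p^3+3p^2+p$.

The saving comes from the map $x_a\mapsto\pi^ax$, $y_j\mapsto\pi^jy$, $z_j\mapsto\pi^jz$ onto the Heisenberg Lie ring over $R$, in which $[x,y]=z$. This map respects the relation $[x_1,y_2]=0$ only because $\pi^3=0$.

**Remark 5.2.** Formula (9) shows that the features of Theorem A are needed. The exponents depend on $d$ as well as on $n$, and both inequalities and congruences occur. The moduli of the congruences are unbounded as $\mathfrak g$ varies.

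For $N\ge d>n$, formula (9) gives $\tau_2(n,d)=n+1$, while $a_2=2$. So the lower bound in Theorem A(b) is attained.

**Remark 5.3.** Replacing $z_3=0$ by $z_3=2z_0$ in $\mathfrak h_3$ gives Lee's Lie ring, whose faithful dimension over prime fields is computed in [BMS2, Example 2.4].

## 6. Proof of Theorem D

The proof uses neither the orbit method nor the Weil representation, and so it works for all primes. Write $G=U_\prec(A)$.

**The centre.** Suppose $1+X$ is central, and let $k\prec l$. Then $XE_{kl}=E_{kl}X$. The left side is supported in rows $i\prec k$, and the right side in row $k$, so both vanish. Hence column $k$ and row $l$ of $X$ are zero. It follows that $X$ is supported on extreme pairs.

Conversely, such an $X$ satisfies $XY=YX=0$ whenever $1+Y\in G$. So $Z(G)$ is a direct sum of copies of $(A,+)$ indexed by the extreme pairs, and $C$ is the corresponding sum of copies of $A[p]$.

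For an additive character $\chi$ of $A$, put
$$J_\chi=\{a\in A:\chi(aA)=1\},\qquad\|\chi\|=[A:J_\chi].$$
Then $J_\chi$ is the largest right ideal contained in $\ker\chi$.

**Lower bound.** *If an irreducible representation $\rho$ has central character $(\chi_{ij})$, then $\dim\rho\ge\|\chi_{ij}\|^{\alpha(i,j)}$ for every extreme pair $(i,j)$.*

Fix $(i,j)$, and write $\chi=\chi_{ij}$ and $\alpha=\alpha(i,j)$. For $a,b\in A^\alpha$, indexed by the elements $k$ with $i\prec k\prec j$, put
$$x(a)=1+\sum_ka_kE_{ik},\qquad y(b)=1+\sum_kb_kE_{kj}.$$
Then
$$x(a)y(b)=y(b)x(a)\Big(1+\sum_ka_kb_kE_{ij}\Big).$$

The $y(b)$ form an abelian group. Let $u$ be a common eigenvector for it, with character $\eta$. Then $\rho(x(a))u$ is a common eigenvector with character
$$b\mapsto\eta(b)\,\chi\Big(\sum_ka_kb_k\Big)^{-1}.$$
Two vectors $a$ give the same character exactly when they agree modulo $J_\chi$ in every coordinate. So $\|\chi\|^\alpha$ distinct characters occur, which proves the bound.

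**Construction.** *For every extreme pair $(i,j)$ and every $\chi$, there is a representation of degree $\|\chi\|^{\alpha(i,j)}$ in which each central element $1+X$ acts by the scalar $\chi(X_{ij})$.*

Taking the submatrix indexed by the interval $\{k:i\preceq k\preceq j\}$ is a group homomorphism on $G$. Write the image of $\gamma\in G$ in block form as
$$\begin{pmatrix}1&a&z\\0&U&b\\0&0&1\end{pmatrix},$$
where $U$ has size $\alpha\times\alpha$. On complex functions $\phi$ of a row vector $\xi\in(A/J_\chi)^\alpha$, define
$$(\rho(\gamma)\phi)(\xi)=\chi(z+\xi b)\,\phi(a+\xi U).$$
This is well defined because $J_\chi$ is a right ideal contained in $\ker\chi$. Both $\rho(\gamma)\rho(\gamma')\phi$ and $\rho(\gamma\gamma')\phi$ take the value
$$\chi\big(z+z'+ab'+\xi(b+Ub')\big)\,\phi(a'+aU'+\xi UU')$$
at $\xi$, so $\rho$ is a representation. The only extreme pair inside the interval is $(i,j)$, so the centre acts as stated. By the lower bound, $\rho$ is irreducible.

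**Conclusion.** For $x\ge1$ and $\alpha\ge0$, let $D_\alpha(x)\subseteq\widehat{A[p]}$ be the span of the restrictions of those $\chi$ with $\|\chi\|^\alpha\le x$. The lower bound and the construction give the two inclusions in
$$V(x)=\bigoplus_{(i,j)\ \mathrm{extreme}}D_{\alpha(i,j)}(x).$$

We have $\|\chi\|\le y$ if and only if $\chi$ is trivial on some right ideal of index at most $y$. So the common kernel of the characters with $\|\chi\|\le y$ is $I(y)$. For $\alpha\ge1$, duality therefore gives
$$\dim D_\alpha(x)=\dim\frac{A[p]}{A[p]\cap I(x^{1/\alpha})}=\#\{s:\nu_s(A)^\alpha\le x\}.$$
For $\alpha=0$ the two outer terms are also equal, both being $\dim A[p]$. Lemma 2.1 now gives the formula for $m(U_\prec(A))$.

Both $\mathrm{Heis}_{2k+1}(A)$ and $U_{k+2}(A)$ are pattern groups with a single extreme pair, for which $\alpha=k$. Since $m$ is monotone under inclusion of groups, the last assertion follows. ∎

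**Example 6.1.** Let $A=R$. The ideals are the $\pi^nR$, of index $q^n$, for $0\le n\le d$, and $R[p]=\pi^{d-e}R$. So the $\nu_s(R)$ are the numbers $q^n$ with $d-e<n\le d$, each repeated $f$ times. Thus, for every prime $p$,
$$m(U_\prec(R))=f\sum_{(i,j)\ \mathrm{extreme}}\ \sum_{n=d-e+1}^dq^{n\alpha(i,j)}.$$

**Example 6.2.** Let $A=\mathbb F_q[X_1,\dots,X_b]/(X_1,\dots,X_b)^N$ with $q\ge N$, and let $\mathfrak m$ be its maximal ideal. We show that $I(q^n)=\mathfrak m^n$ for $1\le n\le N$.

A quotient of order at most $q^n$ has length at most $n$, so it is killed by $\mathfrak m^n$. Conversely, let $a\notin\mathfrak m^n$. Its lowest homogeneous part has degree less than $n\le q$, so it is nonzero at some point $c\in\mathbb F_q^b$. Then $a$ survives under the homomorphism $A\to\mathbb F_q[T]/(T^n)$ given by $X_i\mapsto c_iT$, whose kernel has index at most $q^n$.

Theorem D therefore gives
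$$m(\mathrm{Heis}_{2k+1}(A))=m(U_{k+2}(A))=f\sum_{j=0}^{N-1}\binom{j+b-1}{b-1}q^{k(j+1)}.$$
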